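\documentclass[10pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}

\newcommand{\G}{{\cal G}}
\newcommand{\V}{{\cal V}}
\newcommand{\Sy}{{\rm Sym}}
\newcommand{\Al}{{\rm Alt}}
\newcommand{\gD}{\Delta}
\newcommand{\gG}{\Gamma}
\newcommand{\gO}{\Omega}
\newcommand{\gS}{\Sigma}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof:\,} }
\newcommand{\dne}{\hfill $\Box$ \bigskip}

\begin{document}

\title{\sc Regular Sets and Unordered Relations for Permutation Groups of Large Minimal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A permutation group on a finite set $\gO$ is a {\it relation group} if it is the full invariance group of some family of subsets of $\gO.$ A subset is {\it regular} for the group if its setwise stabilizer is trivial. We prove that for every $d$ there is a number $f(d)$ with the following property. If a finite permutation group does not involve $\Al(d),$ and each of its non-identity elements moves more than $f(d)$ points, then the group has a regular set and all its subgroups are relation groups. In particular it is determined by its orbits on subsets.

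The group may be imprimitive or intransitive, and the bound depends neither on its degree nor on its order. For solvable groups it is an absolute constant. Neither of the two hypotheses can be omitted.
\end{abstract}

\section{Introduction}

Let $\gO$ be a finite set. A family $R$ of subsets of $\gO$ is an {\it unordered relation,} and its invariance group is
$$\G(R):=\{\,g\in\Sy(\gO)\,:\,R^{g}=R\,\}.$$
Following Dalla Volta and Siemons~\cite{DVS} we call such groups {\it relation groups.} They are also known as the automorphism groups of hypergraphs, and as the symmetry groups of Boolean functions~\cite{CK,Kis}. This paper is about the reasons why a permutation group may fail to be a relation group. We show that there are only two: the group must involve a large alternating group, or it must contain a non-identity element of small support. More precisely, by Corollary~\ref{cor:main} a group which does not involve $\Al(d)$ is a relation group as soon as its minimal degree exceeds a constant depending only on $d.$ The same holds for all its subgroups, and the relations can be chosen to consist of sets of one size. For solvable groups the constant is absolute, see Corollary~\ref{cor:solv}.

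Two groups on $\gO$ are {\it orbit equivalent} if their orbits on subsets coincide, and a group is {\it orbit closed} if no larger group is orbit equivalent to it. Every relation group is orbit closed. For primitive groups both properties are understood, by the work of Cameron, Neumann and Saxl~\cite{CNS}, Seress~\cite{Ser97} and Dalla Volta and Siemons~\cite{DVS}; see also Babai and Cameron~\cite{BC}. Seress and Yang~\cite{SY} treat two-step imprimitive groups, and Grech and Kisielewicz~\cite{GK14,GK19} treat abelian groups and simple groups, among others. For imprimitive groups of arbitrary depth, \cite{DVS} shows that a group is a relation group if the primitive factors in an imprimitivity chain avoid a certain list. That list contains all primitive groups of degree at most $4,$ so that $2$-groups and $3$-groups, for instance, are not covered. Dalla Volta and Siemons nevertheless expected a transitive group to be a relation group as a rule. Our theorem makes this precise for the groups without large alternating sections, the class introduced by Babai, Cameron and P\'alfy~\cite{BCP}. Within this class no primitive factor is excluded.

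The main work lies in finding a regular set. Groups of odd order always have one, by a theorem of Gluck~\cite{Gl83}. A solvable group need not, but Babai~\cite{Bab} showed that it has a set stabilizer with orbits of bounded length, and Sabatini~\cite{Sab} found the best bound, which is $6$; see also~\cite{Gl25}. The standard criterion in terms of the minimal degree is the counting argument of \cite{CNS,Gl83}, often called the Motion Lemma~\cite{RS}. It requires minimal degree at least $2\log_2|G|.$ Theorem~\ref{thm:main} replaces this by a constant. The idea that the order of the group should be irrelevant comes from graph theory. It underlies Tucker's Infinite Motion Conjecture, proved in~\cite{Bab}, and a question of Babai on connected graphs of bounded valency, see~\cite{IKPW}. For permutation groups in general there is an additional difficulty: even when the minimal degree is large, the regular sets may form an exponentially small fraction of all subsets.

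The results are stated in Section 3. In Section 4 we treat groups with short orbits by an extremal argument. In Section 5 we reduce the general case to this one, and Section 6 completes the proof. The classification of finite simple groups enters only through a bound on the base size of primitive groups, and it is not needed for solvable groups. Some open problems are collected in Section 7.

\section{Prerequisites}

All sets and groups are finite, and groups act on the right. We write $x+y$ for the symmetric difference of the sets $x$ and $y.$ To {\it fix} a set means to fix it setwise.

\bigskip\noindent
{\bf 1. Regular Sets and Minimal Degree:}\quad The {\it minimal degree} $\mu(G)$ of a permutation group $G\neq1$ is the least number of points moved by a non-identity element. For a set $x$ of points and $g\in G$ put
$$\|g\|_x:=|x+x^g|.$$
Then $\|g^{-1}\|_x=\|g\|_x$ and $\|gh\|_x\leq\|g\|_x+\|h\|_x.$ We use the same notation when $x$ is a set of blocks. The set $x$ is {\it $r$-separated} for $G$ if $\|g\|_x>r$ for all $g\neq1$ in $G.$ So the regular sets are the $0$-separated sets, and distinct images of an $r$-separated set differ in more than $r$ points.

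\bigskip\noindent
{\bf 2. Imprimitivity Chains and Bases:}\quad On each orbit of $G$ choose an unrefinable chain of block systems, running from the whole orbit down to the singletons. The blocks in these systems are the {\it nodes.} Under inclusion they form a forest on which $G$ acts, so we may speak of the {\it parent} and the {\it children} of a node. The {\it depth} of a node is the number of nodes properly containing it. If $|w|>1$ then the stabilizer of the node $w$ induces a primitive group $P_w$ on the children of $w.$

A {\it base} is a set of points with trivial pointwise stabilizer. We say that $G$ has {\it local base size at most $c$} if the chains can be chosen so that every $P_w$ has a base of size at most $c.$ A group {\it involves} $\Al(d)$ if $\Al(d)$ is isomorphic to a quotient of one of its subgroups.

\begin{thm}\label{thm:base}
{\rm (i) (Seress~\cite{Ser96})}\, A solvable primitive group has a base of size at most $4.$

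{\rm (ii) (Gluck, Seress and Shalev~\cite{GSS}, Liebeck and Shalev~\cite{LS})}\, There is a function $c(d)$ such that every primitive group not involving $\Al(d)$ has a base of size at most $c(d).$
\end{thm}

Each $P_w$ is a quotient of a subgroup of $G.$ Hence solvable groups have local base size at most $4,$ and groups not involving $\Al(d)$ have local base size at most $c(d).$

\bigskip\noindent
{\bf 3. Separated Sets of Bounded Size:}\quad A group with a small base and long orbits has small separated sets.

\begin{lem}\label{lem:small}
Let $r\geq0$ be fixed. There are functions $s(c)\geq1$ and $m(c,s)$ with the following property. Let $Q$ be a permutation group on $X\neq\emptyset$ with a base of size at most $c,$ let $s\geq s(c),$ and suppose that all orbits of $Q$ have length at least $m(c,s).$ Then $Q$ has an $r$-separated set of size $s.$
\end{lem}

\pf Let $\gb_1,\dots,\gb_c$ be a base, with repetitions if necessary. Put $O_i=\gb_i^Q$ and let $m$ be the least orbit length. An element $g\neq1$ moves a point of every $Q$-translate of the base. Averaging over the translates shows that for some $i$ it moves at least $|O_i|/c$ points of $O_i.$

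Put $k=\lfloor s/2c\rfloor.$ We take $s$ large, and then $m$ large in terms of $s.$ A random translate of the base meets a given set of at most $rc$ points with probability at most $rc^2/m<1.$ So there is a set of $s-ck$ points containing $r+1$ disjoint translates of the base. Extend it to a list $Z$ of length $s$ by choosing $k$ entries from each $O_i,$ uniformly and independently. Two entries coincide with probability at most $s^2/m.$

Suppose that the entries are distinct and that $\|g\|_Z\leq r$ for some $g\neq1.$ Then $g$ maps at most $r$ entries outside $Z,$ so it maps one of the $r+1$ translates into $Z.$ There are at most $(r+1)s^c$ ways to specify this translate and the positions of its images in the list. Fix one such specification and condition on the at most $c$ random entries which it involves. This leaves at most one candidate $g\neq1.$ Choose $i$ for $g$ as above, and consider $k-c$ of the entries from $O_i$ that are still free. Either $g$ moves at most $r$ of them, or it maps one of them to another entry of $Z.$ These events have probability at most $k^r(1-1/c)^{k-c-r}$ and $ks/m,$ respectively. Hence $Z$ fails with probability at most
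$$\frac{s^2}{m}+(r+1)s^c\Big(k^r(1-1/c)^{k-c-r}+\frac{ks}{m}\Big),$$
and this is less than $1$ for our choice of $s$ and $m.$ \dne

\noindent
{\bf 4. Residuals:}\quad Let $\V_t$ be the class of all quotients of subgroups of finite direct products of groups of order at most $t.$ It is closed under subgroups, quotients and finite direct products. So every group $H$ has a smallest normal subgroup $R_t(H)$ with quotient in $\V_t.$ If $H\leq\gG$ then $R_t(H)\leq R_t(\gG),$ and an epimorphism $H\to K$ maps $R_t(H)$ onto $R_t(K).$ The next lemma is of a kind familiar from varieties of groups, see \cite[Chapter 5]{Neu}.

\begin{lem}\label{lem:socle}
If $t\geq2$ and $\gG\in\V_t$ then $R_{t-1}(\gG)$ lies in the socle of $\gG.$
\end{lem}

\pf An epimorphism maps the socle into the socle. So we may assume that $\gG$ is a subdirect product of groups $T_i$ of order at most $t.$ The subgroup $R_{t-1}(T_i)$ lies in every non-trivial normal subgroup of $T_i,$ hence it is trivial or minimal normal. Therefore $R=R_{t-1}(\gG),$ if non-trivial, has subgroups $N_1,\dots,N_k$ with trivial intersection such that each $R/N_i$ is a chief factor of $\gG.$ Take $k$ minimal and put $U_i=R\cap\bigcap_{j\neq i}N_j.$ Then $U_i\neq1,$ so $U_i$ maps isomorphically onto $R/N_i$ and is minimal normal in $\gG.$ The product of the $U_i$ is direct, and its order is $\prod|R/N_i|\geq|R|.$ So it equals $R.$ \dne

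\section{Groups of Large Minimal Degree}

We can now state the main theorem. Its proof occupies Sections 4 to 6.

\begin{thm}\label{thm:main}
There is a function $f(c,r)$ such that every permutation group $G\neq1$ with local base size at most $c$ and with $\mu(G)>f(c,r)$ has an $r$-separated set.
\end{thm}

A relation is {\it homogeneous} if all its sets have the same size.

\begin{cor}\label{cor:main}
For every $d\geq5$ there is a number $f(d)$ with the following property. Let $G\neq1$ be a permutation group on $\gO$ which does not involve $\Al(d),$ and suppose that $\mu(G)>f(d).$ Then
\begin{enumerate}[(i)]
\item $G$ has a regular set;
\item every subgroup of $G$ is the invariance group of a homogeneous relation on $\gO$;
\item if $H\leq G$ and $K\leq\Sy(\gO)$ are orbit equivalent then $K=H.$
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:solv}
There is an absolute constant $C$ such that these three statements hold for every solvable permutation group $G\neq1$ with $\mu(G)>C.$
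\end{cor}

The Basic Lemma of~\cite{DVS} shows that, under a condition on set sizes, the subgroups of a relation group with a regular set are again relation groups. With a separated set there is no need to start from a relation group.

\begin{lem}\label{lem:rel}
If $G\neq1$ has a $16$-separated set then every subgroup of $G$ is the invariance group of a homogeneous relation.
\end{lem}

\pf Let $x$ be such a set. Since $G\neq1,$ both $x$ and $\gO\setminus x$ have at least $9$ points. On $k\geq9$ vertices, the tree formed by three paths of lengths $1,$ $2$ and $k-4$ with a common end has no non-trivial automorphism. Place one such tree on $x$ and one on $\gO\setminus x.$ Let ${\cal C}$ consist of the sets $x+e_1+e_2,$ where $e_1$ is an edge of the first tree and $e_2$ an edge of the second. These sets all have size $|x|.$ A vertex lies on fewer than half of the edges of its tree, so $x$ is the set of points lying in more than half of the members of ${\cal C}.$ A permutation preserving ${\cal C}$ therefore preserves $x$ and both trees. Thus $\G({\cal C})=1.$

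For $H\leq G$ put $R=\bigcup_{h\in H}{\cal C}^h.$ Two sets in the same ${\cal C}^h$ differ in at most $8$ points. For $h\neq h'$ a set in ${\cal C}^h$ and a set in ${\cal C}^{h'}$ differ in more than $16-8$ points. So any $g\in\G(R)$ permutes the families ${\cal C}^h.$ If ${\cal C}^g={\cal C}^h$ then $g=h,$ and hence $\G(R)=H.$ \dne

\noindent
{\it Proof of the Corollaries:}\, Put $f(d)=f(c(d),16)$ and $C=f(4,16).$ Then (i) and (ii) follow from Theorems~\ref{thm:base} and~\ref{thm:main} and Lemma~\ref{lem:rel}. In (iii) the group $K$ preserves a relation defining $H,$ so $K\leq H.$ For a regular set $x$ we then have $|K|=|x^K|=|x^H|=|H|.$ \dne

\noindent
{\sc Comments:}\, 1. Both hypotheses are needed. For any transitive $L$ the imprimitive groups $\Al(4)\wr L$ and $\Sy(4)\wr L$ are orbit equivalent and have no regular set. For the other hypothesis let $\Sy(m)$ act on $k$ copies of its natural domain, where $2^k<m.$ Given any subset, two of the $m$ letters belong to it in exactly the same copies, so it is fixed by a transposition. Hence $\Sy(m)$ has no regular set and $\Al(m)$ is not orbit closed, although the minimal degrees are $2k$ and $3k.$ In particular $f(d)$ must grow at least like $\log d.$

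2. The theorem cannot be proved by choosing a subset uniformly at random. Fix $D$ and take a binary linear code of length $N,$ minimum distance at least $D$ and codimension $O(\log N),$ for instance a BCH code. It acts on $N$ disjoint pairs of points with minimal degree at least $2D.$ A subset is regular exactly when the pairs it does not split contain the support of no non-zero codeword. So a regular set splits all but $O(\log N)$ pairs, and the proportion of regular sets is $2^{-N+o(N)}.$ Extending a BCH code by its cyclic shifts gives transitive solvable groups in which regular sets are at least as rare.

3. Theorem~\ref{thm:main} also applies to some groups with large alternating sections. By Burness and Shalev~\cite{BS} it is enough that the point stabilizers in the groups $P_w$ do not involve $\Al(d).$ It does not contain the results on imprimitive groups in~\cite{DVS}, which allow factors of unbounded base size.

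\section{Groups with Short Orbits}

Let $L\leq\Sy(\gO)$ preserve a partition $\gS$ of $\gO,$ whose classes we call {\it atoms.} An atom $\gd$ is {\it heavy} for $x\subseteq\gO$ if $|x\cap\gd|>|\gd|/2.$ We look for a separated set whose heavy atoms form a prescribed set $F\subseteq\gS.$ This freedom will be used in Section 5 to deal with long orbits. If $V\subseteq\gS$ and $u$ is a union of atoms then $V\cap u$ denotes the set of atoms of $V$ contained in $u.$

We make two assumptions. The set $F$ need not be $L$-invariant.
\begin{enumerate}[({A}1)]
\item $\gO$ is a disjoint union of $L$-invariant sets $\gO_1,\dots,\gO_N,$ each of which is a union of atoms and has at most $b$ points.
\item If $g\in L$ fixes $F\cap\gO_k$ and moves an atom in $\gO_k,$ then it moves an atom in $\gO_k$ which is not in $F$ and has more than one point.
\end{enumerate}
Let $E\subseteq\gS.$ We call a permutation a {\it flip outside $E$} if it fixes every atom $\gd\notin E$ and acts on it either trivially or as a single transposition, the latter only when $\gd\in F$ and $|\gd|$ is even.

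\begin{prop}\label{prop:short}
There is a function $e(b,r)$ such that under the assumptions {\rm (A1)} and {\rm (A2)} one of the following holds:
\begin{enumerate}[(i)]
\item $L$ has an $r$-separated set whose set of heavy atoms is $F$;
\item some non-identity element of $L$ is a flip outside a set of at most $e(b,r)$ atoms.
\end{enumerate}
\end{prop}

\pf Call $x\subseteq\gO$ {\it adapted} if its set of heavy atoms is $F.$ The union of the atoms in $F$ is an example. For $I\subseteq\{1,\dots,N\}$ and $j\geq0$ put
$$H_I(x)=\{\,g\in L\,:\,g\mbox{ fixes }x\cap\gO_k\mbox{ for all }k\notin I\,\},\qquad\Phi_j(x)=\sum_{|I|=j}|H_I(x)|.$$
Choose an adapted $x$ for which $(\Phi_0(x),\Phi_1(x),\dots,\Phi_N(x))$ is lexicographically least, and write $H_I=H_I(x).$ If $\|g\|_x\leq r$ then $g\in H_I$ for some $I$ with $|I|\leq r.$ So either (i) holds, or $H_I\neq1$ for such an $I.$ Assume the latter.

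\medskip
{\it Step 1: An element of the socle.} Let $\theta(\rho)$ be the least $t$ such that $H_I\in\V_t$ whenever $|I|\leq\rho.$ This function is non-decreasing, and $2\leq\theta(\rho)\leq b!$ for $\rho\geq r.$ Start with $\rho=r$ and replace $\rho$ repeatedly by $b!(\rho+1).$ After at most $b!$ steps we reach a value $\rho$ with
$$\theta(\rho)=\theta\big(b!(\rho+1)\big)=:t.$$
Let $\gG$ be the group generated by all $H_I$ with $|I|\leq\rho+1.$ The group induced by $\gG$ on $\gO_k$ is generated by the restrictions of at most $b!$ elements of these subgroups. These elements lie in a single $H_I$ with $|I|\leq b!(\rho+1).$ So the induced group is in $\V_t$ for every $k,$ and hence $\gG\in\V_t.$ On the other hand there is a set $J$ with $|J|\leq\rho$ and $H_J\notin\V_{t-1}.$ Choose $1\neq z\in R_{t-1}(H_J).$ By Lemma~\ref{lem:socle} the normal closure $M$ of $z$ in $\gG$ lies in the socle of $\gG.$ It is therefore a product of minimal normal subgroups of $\gG.$

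\medskip
{\it Step 2: Good and bad indices.} Let $C_1,\dots,C_\nu$ be the distinct centralizers in $\gG$ of the minimal normal subgroups of $\gG$ contained in $M.$ For each $i$ choose such a subgroup $U_i$ with centralizer $C_i.$ If $U_i$ acts non-trivially on $\gO_k$ then it meets the kernel of $\gG$ on $\gO_k$ trivially, so this kernel lies in $C_i.$ This has two consequences. First, $|\gG:C_i|\leq b!.$ Secondly, for each $k$ at most $2^{b!}$ of the $U_i$ act non-trivially on $\gO_k.$

As $C_\gG(M)=\bigcap C_i$ has index at most $(b!)^\nu,$ the group $\gG$ is generated modulo $C_\gG(M)$ by at most $\nu\,b!$ elements, each lying in some $H_I$ with $|I|\leq\rho+1.$ Let $\gG_0$ be generated by these elements and $z.$ Then $M$ is generated by the $\gG_0$-conjugates of $z,$ and in particular $M\leq\gG_0.$ Call $k$ {\it good} if $k\notin J$ and $\gG_0$ fixes $x\cap\gO_k,$ and {\it bad} otherwise. There are at most $(\rho+1)(\nu\,b!+1)$ bad indices. By averaging, some $U_i$ acts non-trivially on $\gO_k$ for at most
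$$2^{b!}(\rho+1)(b!+1)$$
bad indices $k.$ This number is bounded in terms of $b$ and $r.$ To obtain (ii) it is therefore enough to show that for good $k$ every element of $M$ acts on the atoms in $\gO_k$ as required of a flip.

\medskip
{\it Step 3: Changing $x$ on one atom.} Let $k$ be good. We claim:

\begin{quote}
$(*)$ Let $\gd\subseteq\gO_k$ be an atom and let $y\subseteq\gd$ be contained in $x$ or disjoint from $x.$ Suppose that $y$ contains no $M$-orbit and that $y^z\neq y.$ Then $x+y$ is not adapted. If $M$ fixes $\gd$ then $x+\gd+y$ is not adapted either.
\end{quote}

Let $x'$ be the set in question. Then $(x'+y)\cap\gO_k$ is a union of $M$-orbits. So the $M$-orbits in $\gO_k$ which meet both $x'$ and its complement are exactly those meeting $y.$ If $T$ is their union then $y$ is one of $T\cap x'$ and $T\setminus x'.$ As $M$ is normal in $\gG,$ an element of $\gG$ which fixes $x'\cap\gO_k$ must fix $T.$ So it fixes $y,$ hence $\gd,$ and hence $x\cap\gO_k.$ In particular $z$ does not fix $x'\cap\gO_k.$

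Now let $|I|\leq\rho.$ If $k\in I$ then $H_I(x')=H_I(x).$ If $k\notin I$ then $H_I(x')\leq H_{I\cup\{k\}}(x)\leq\gG,$ and so $H_I(x')\leq H_I(x)$ by what we have just shown. For $I=J$ the inclusion is strict. So the sequence of the $\Phi_j(x')$ is lexicographically smaller than that of the $\Phi_j(x).$ This proves $(*).$

\medskip
{\it Step 4: The action of $M$ on $\gO_k$ for good $k.$} Suppose that $z$ moves an atom in $\gO_k.$ Since $z$ fixes $x\cap\gO_k$ it fixes $F\cap\gO_k.$ By (A2) it moves an atom $\gd\notin F$ in $\gO_k$ with $|\gd|\geq2.$ Pick $\ga\in\gd,$ with $\ga\in x$ if possible. Then $x+\{\ga\}$ is adapted, contrary to $(*).$ Therefore $z,$ and with it $M,$ fixes every atom in $\gO_k.$

Next let $\ga\in\gO_k$ be moved by $M$ and let $\gd$ be its atom. We show that
\begin{equation}\label{eq:stuck}
\gd\in F,\qquad\ga\in x,\qquad|x\cap\gd|=|\gd|/2+1.
\end{equation}
These statements are invariant under $\gG_0,$ so we may assume that $z$ moves $\ga.$ The sets $x+\{\ga\}$ and $x+\gd+\{\ga\}$ meet $\gd$ in complementary sets, and by $(*)$ neither is adapted. This is possible only if both contain exactly half of $\gd$ and $\gd\in F.$ Now (\ref{eq:stuck}) follows. In particular $|\gd|$ is even.

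Finally we show that $M$ moves only two points of $\gd.$ Again we may assume that $z$ moves $\ga\in\gd.$ Suppose that $M$ moves some $\gb\in\gd\setminus\{\ga,\ga^z\}.$ Then $y=\{\ga,\gb\}$ lies in $x$ by (\ref{eq:stuck}), contains no $M$-orbit, and is not fixed by $z.$ But $x+\gd+y$ contains $|\gd|/2+1$ points of $\gd$ and so is adapted. This contradicts $(*).$ \dne

\noindent
{\sc Comment:}\, Taking the orbits as atoms and $F=\emptyset,$ we already obtain Theorem~\ref{thm:main} for groups whose orbits have bounded length. The use of the orbits of a normal subgroup to lower the complexity of a set stabilizer may be compared with Babai's reduction of the derived length in~\cite{Bab}. There many disjoint faithful actions are available, one for each reduction. Here the choice of $x$ takes their place.

\section{Imprimitive Groups}

In this section $G$ is a permutation group on $\gO$ without fixed points and with local base size at most $c.$ We fix $r$ and a corresponding forest of nodes. {\it Bounded} means bounded in terms of $c$ and $r.$

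We construct a set $F$ of atoms which meets two opposing requirements. It must be large enough for the elements that nearly fix it to generate a group with short orbits. It must also be so thin that a flip supported on it leads to an element of small support.

\begin{prop}\label{prop:marks}
There are a $G$-invariant partition $\gS$ of $\gO$ into atoms of bounded size and a set $F\subseteq\gS$ with the following properties.
\begin{enumerate}[(i)]
\item The stabilizer of an atom with more than one point acts primitively on it.
\item The group $L=\langle\,g\in G:\|g\|_F\leq r\,\rangle$ satisfies {\rm (A1)} and {\rm (A2)} for a bounded $b.$
\item Let $E\subseteq\gS,$ and let $V\subseteq F\setminus E$ be a non-empty set of atoms, each with more than one point. Then there are $h_1,\dots,h_k\in G$ such that
$$V^*:=V^{h_1}+\dots+V^{h_k}\ \not\subseteq\ E^{h_1}\cup\dots\cup E^{h_k},$$
where $k$ and $|V^*|$ are bounded in terms of $c,$ $r$ and $|E|.$
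\end{enumerate}
\end{prop}

We first give the construction and then verify these properties.

\bigskip\noindent
{\bf 1. Constants:}\quad We use the functions of Lemma~\ref{lem:small}. Fix $3c+1$ distinct multiples of $r+1,$ all at least $s(c),$ and denote them by $a_0$ and $a_i,a_i',a_i''$ for $1\leq i\leq c.$ These are the {\it standard sizes.} Choose $m$ and $h$ so that $m\geq m(c,a)$ and $2^{h-1}\geq a$ for every standard size $a.$

Put $n_0=1.$ For $j=0,\dots,c$ in turn put $c_j=c+n_j^c,$ choose a multiple $a_j^*\geq s(c_j)$ of $r+1$ which exceeds the standard sizes, and choose $n_{j+1}$ larger than $n_j,$ $a_j^*$ and $m(c_j,a_j^*).$

\bigskip\noindent
{\bf 2. Atoms, Cells and Patterns:}\quad A node is {\it wide} if it has more than $m$ children, and {\it narrow} otherwise. The atom containing a point $\ga$ is the parent of $\{\ga\}$ if that parent is narrow, and is $\{\ga\}$ otherwise. So atoms have size at most $m,$ and (i) holds.

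Starting from an atom, move up through the forest until a wide node is reached or $h$ steps have been made. The node reached is a {\it cell.} If the orbit is exhausted before either happens then the orbit contains no cells, and we call it {\it small.} The small orbits, the narrow cells and the children of the wide cells are the {\it units.} They partition $\gO,$ and each is a union of atoms with at most $m^{h+1}$ points. Note that an atom with one point is a child of a wide cell.

For a cell $\gD$ and a standard size $a$ we define a {\it standard pattern} of size $a$ in $\gD.$ It is a set of $a$ atoms.
\begin{itemize}
\item If $\gD$ is narrow, select two children of $\gD,$ two children of each of these, and so on for $h-1$ levels. This gives $2^{h-1}$ parents of atoms. Choose $a$ of them, and one atom in each. The stabilizer of the pattern acts on a rooted tree in which no node has more than two children, so it induces a $2$-group on the pattern.
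\item If $\gD$ is wide, use Lemma~\ref{lem:small} to choose an $r$-separated set of $a$ children for $P_\gD,$ and take one atom in each of them.
\end{itemize}

\noindent
{\bf 3. Markers:}\quad We construct sets of atoms $\emptyset=F_0\subset F_1\subset\cdots.$ The difference $F_j\setminus F_{j-1}$ is the $j$-th {\it marker.} It consists of one or two patterns, placed in cells which contain no atom of $F_{j-1}.$ Put
$$Y_j=\{\,g\in G\,:\,g\mbox{ fixes every cell containing an atom of }F_j,\mbox{ and }\|g\|_{F_j}\leq r\,\}.$$
These sets are closed under inverses, and $Y_0\supseteq Y_1\supseteq\cdots.$ During the construction $Y$ denotes the last of them defined so far.

We visit all nodes that contain a cell, including the cells themselves, in order of non-decreasing depth. When $w$ is visited every element of $Y$ fixes $w.$ This is clear if $w$ is an orbit, and otherwise it follows from rule (a) for the parent of $w.$ A marker added while visiting $w$ is said to have {\it site} $w.$

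\medskip
(a) {\it Suppose that $w$ properly contains a cell.} Let $u_1,u_2,\dots$ be a base for $P_w$ of size at most $c,$ and consider the $u_i$ in turn. If $Y$ fixes $u_i,$ do nothing. Otherwise $u_i$ contains no atom of an earlier marker, and we add a marker as follows. If $u_i$ is a cell then the marker is a standard pattern of size $a_i$ in $u_i.$ If not, choose two cells lying in different children of $u_i$ and place standard patterns of sizes $a_i'$ and $a_i''$ in them. In either case the new $Y$ fixes $u_i.$ At the end $Y$ fixes all children of $w.$

\medskip
(b) {\it Suppose that $w$ is a wide cell which contains no pattern yet, and whose atoms have more than one point.} Let $Q\leq P_w$ be the group induced by $\langle Y\rangle$ and let $B$ be a base for $P_w$ of size at most $c.$ There is a $j\leq c$ such that no member of $B$ has a $Q$-orbit whose length lies in the interval $(n_j,n_{j+1}].$ Let $X$ be the union of the $Q$-orbits which meet $B$ and are longer than $n_{j+1}.$ The pointwise stabilizer of $B\cap X$ in $Q$ has order at most $n_j^c.$ So the group induced by $Q$ on $X$ has a base of size at most $c_j.$ If $X\neq\emptyset,$ choose an $r$-separated set of size $a_j^*$ for this group, take one atom in each of the chosen children, and add this pattern as a marker. Whether or not $X$ is empty, $\langle Y\rangle$ now acts trivially on $X.$ It therefore induces a group of order at most $n_j^c$ on the children of $w.$

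\medskip
At the other cells nothing is done. When all nodes have been visited, we place a standard pattern of size $a_0$ in every cell whose atoms are single points and which has no pattern yet. These last patterns do not count as markers. Let $F$ be the union of all patterns. No cell contains more than one of them.

\bigskip\noindent
{\it Proof of Proposition~\ref{prop:marks}(ii):}\, Let $g\in G$ with $\|g\|_F\leq r.$ For every cell $\gD$ the numbers $|F\cap\gD|$ and $|F\cap\gD^g|$ are multiples of $r+1$ which differ by at most $r.$ So they are equal.

Call a node {\it even} if it contains an even number of cells whose pattern has one of the sizes $a_i'$ or $a_i''.$ Then $g$ permutes the even nodes. Suppose that a marker with two cells was placed in the node $u,$ and let $\gD$ be one of its cells. We claim that $u$ is the smallest even node containing $\gD.$ Let $\gD\subseteq v\subseteq u$ be a node. No earlier marker has a cell in $u.$ A later marker with two cells is placed in a node which contains no pattern, and so is either disjoint from $v$ or contained in $v.$ It contributes $0$ or $2$ cells to $v.$ The given marker contributes one cell if $v\neq u$ and two if $v=u.$ This proves the claim.

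We show by induction that $g\in Y_j$ for all $j.$ Suppose that $g\in Y_{j-1}.$ Then $g$ fixes the site $w$ of the $j$-th marker. It suffices to show that $g$ fixes the cells of this marker, for then $\|g\|_{F_j}\leq\|g\|_F.$ Under rule (b) the only such cell is $w.$ Under rule (a) with one cell, this is the only child of $w$ that is a cell with a pattern of size $a_i.$ Under rule (a) with two cells, each is the only cell with its pattern size for which the smallest even node containing it is a child of $w.$ In all cases the cells are fixed.

It follows that $L$ fixes every cell. If a wide cell has a standard pattern then $L$ fixes all its children, because the children used by the pattern form an $r$-separated set. In particular $L$ fixes every atom with one point. On the children of any other wide cell $L$ induces a group of order at most $n_c^c,$ by rule (b). So the orbits of $L$ on units have bounded length. We let the $\gO_k$ be the unions of these orbits, and (A1) holds.

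For (A2) let $g\in L$ fix $F\cap\gO_k$ and move an atom $\gd\subseteq\gO_k.$ Atoms moved by $L$ have more than one point, so we may assume that $\gd\in F.$ Then $\gd$ and $\gd^g$ belong to the same pattern. Their cell is not wide, since there $L$ fixes each child used by the pattern and such a child contains only one atom of $F.$ So the cell is narrow and lies in $\gO_k.$ Now $\gd$ and $\gd^g$ have different parents. Hence $g$ also moves the other atoms in the parent of $\gd,$ and these are not in $F.$ \dne

Part (iii) is in the spirit of Bochert's argument, in which a minimal base produces a commutator of small support, see \cite[Section 3.3]{DM}. Let $p$ be a bounded number such that every marker has at most $p$ atoms. We need three properties of the construction.

\begin{enumerate}[({M}1)]
\item Let $\eps$ be an atom of the $i$-th marker, let $w$ be its site and let $u$ be the child of $w$ containing $\eps.$ Then $u$ contains no atom of $F_{i-1}.$ Further, there is an element $g\in\langle Y_{i-1}\rangle$ with $\|g\|_{F_{i-1}}\leq pr$ such that $u^g$ is a child of $w$ containing no atom of $F_i.$
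\item At most $c$ markers have the same site. If a marker has site $w$ and a later marker has an atom in $w,$ then the site of the later marker is contained in $w.$
\item If $Z\subseteq F_j$ is a pattern then the stabilizer of $Z$ in $\langle Y_j\rangle$ induces a $2$-group on $Z.$
\end{enumerate}

For (M1) under rule (a), take any $g\in Y_{i-1}$ moving $u.$ It also moves $u^g,$ so $u^g$ contains no earlier pattern. Under rule (b) the $Q$-orbit of $u$ is longer than the pattern. So a product of at most $p$ elements of $Y_{i-1}$ takes $u$ to a child not used by the pattern. Property (M2) follows from the order of the visits. We have already noted (M3) for narrow cells. In a wide cell $\langle Y_j\rangle$ fixes each child used by $Z,$ so the induced group is trivial.

\begin{lem}\label{lem:step}
Let $V,S\subseteq\gS$ and suppose that $A=V\setminus S$ is contained in $F_j.$ Put $\sigma=|S|$ and $\ell=c(\sigma+1)(p+3\sigma+1).$ If $|A|>p\ell$ then there are $i\leq j$ and $g\in\langle Y_{i-1}\rangle$ such that
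$$|A\setminus F_{i-1}|\leq p\ell,\qquad\|g\|_{F_{i-1}}\leq pr,\qquad V+V^g\not\subseteq S\cup S^g.$$
\end{lem}

\pf Consider the last $\ell$ markers meeting $A$ and let $W$ be the set of their sites. By (M2) we have $|W|\geq(\sigma+1)(p+3\sigma+1).$ For $w\in W$ take the last marker with site $w$ that meets $A,$ and an atom $\eps_w\in A$ in it. Let $u_w$ and $g_w$ be given by (M1), and let $u'_w$ be the image of $u_w$ under $g_w.$ If this marker is the $i$-th then the first two conditions hold for $i$ and $g_w.$ So suppose that
\begin{equation}\label{eq:fail}
V+V^{g_w}\subseteq S\cup S^{g_w}\qquad\mbox{for all }w\in W.
\end{equation}

An atom of $A$ which lies in $u_w$ or $u'_w$ but not in the chosen marker belongs to a later marker, by (M1). By (M2) and our choice, the site of that later marker is a member of $W$ contained in the same child of $w.$

By (\ref{eq:fail}) the image of $\eps_w$ under $g_w$ belongs to $A\cup S.$ It lies in $u'_w,$ so $u'_w$ contains an atom of $S$ or a smaller member of $W.$ By induction on $|w|,$ every $u'_w$ contains an atom of $S.$ Hence $\sigma\geq1,$ and some $\gd\in S$ lies in $u'_w$ for more than $p+3\sigma$ sites $w.$ These sites form a chain under inclusion. The corresponding nodes $u_w$ are pairwise disjoint and do not contain $\gd.$ So among the $\sigma$ largest sites in the chain there is one, say $w,$ for which $u_w$ contains no atom of $S.$

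Then $u_w$ contains no member of $W,$ and therefore $|V\cap u_w|\leq p.$ But $u'_w$ contains the distinct atoms $\eps_v$ for all smaller sites $v$ in the chain, so $|V\cap u'_w|>p+2\sigma.$ This gives $|V+V^{g_w}|>2\sigma,$ contrary to (\ref{eq:fail}). \dne

\noindent
{\it Proof of Proposition~\ref{prop:marks}(iii):}\, In this proof bounds may also depend on $|E|.$ Let $j_0$ be the number of markers and put $V_0=V$ and $E_0=E.$ Since the atoms of $V$ have more than one point we have $V\subseteq F_{j_0}.$ We define $V_a,$ $E_a$ and $j_a$ for $a=0,1,\dots$ so that $V_a\not\subseteq E_a$ and so that
$$S_a:=E_a\cup(V_a\setminus F_{j_a})$$
has bounded size. We stop if $a=p,$ or if $V_a\setminus S_a$ is too small for Lemma~\ref{lem:step} to apply. Otherwise the lemma, applied to $V_a$ and $S_a,$ gives an index $i\leq j_a$ and an element $g=g_{a+1}.$ We put
$$j_{a+1}=i-1,\qquad V_{a+1}=V_a+V_a^{g},\qquad E_{a+1}=E_a\cup E_a^{g}.$$
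Then $V_{a+1}\not\subseteq E_{a+1}.$ Both $|V_a\setminus F_{i-1}|$ and $\|g\|_{F_{i-1}}$ are bounded, and so $|S_{a+1}|$ is bounded.

Each $V_a$ is a sum of $2^a$ translates of $V,$ and $E_a$ is the union of the same translates of $E.$ It remains to see that $|V_a|$ is bounded when we stop. This is clear unless $a=p.$ In that case $V_p\setminus F_{j_p}$ has bounded size, so we consider a pattern $Z\subseteq F_{j_p}$ and its cell $\gD.$ The elements $g_1,\dots,g_p$ lie in $\langle Y_{j_p}\rangle$ and so fix $\gD.$ Each of them fixes all but at most $pr$ of these patterns. Suppose that all of them fix $Z.$ Regard the subsets of $Z$ as a vector space over ${\rm GF}(2).$ As $V\cap\gD\subseteq Z$ we have
$$V_p\cap\gD=(V\cap\gD)(1+g_1)\cdots(1+g_p).$$
By (M3) the $g_a$ act on this space as elements of a $2$-group, so they are simultaneously unitriangular. The dimension is at most $p,$ and hence $V_p\cap\gD=\emptyset.$ Thus $V_p$ meets at most $p^2r$ of the patterns in $F_{j_p},$ and $|V_p|$ is bounded. \dne

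\section{Elements of Small Support}

It remains to turn the small set $V^*$ of atoms into an element of small support. For atoms of size $2$ a product of conjugates does this. For larger atoms we use the fact that $\Al(s)$ is not nilpotent when $s\geq4.$

\bigskip\noindent
{\it Proof of Theorem~\ref{thm:main}:}\, We may discard the fixed points of $G.$ Suppose that $G$ has no $r$-separated set. We show that $\mu(G)$ is bounded in terms of $c$ and $r.$

Take $\gS,$ $F$ and $L$ from Proposition~\ref{prop:marks}. If $F$ is the set of heavy atoms of $x$ then $F^g$ is the set of heavy atoms of $x^g.$ So every atom in $F+F^g$ meets $x+x^g,$ and $\|g\|_F\leq\|g\|_x$ for all $g\in G.$ Every $g$ with $\|g\|_x\leq r$ therefore lies in $L,$ and if $x$ were $r$-separated for $L$ it would be so for $G.$ By Proposition~\ref{prop:short} there is thus an element $z\neq1$ which is a flip outside a set $E$ of bounded size.

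If $z$ acts trivially on all atoms outside $E$ we are done. Otherwise let $s$ be the largest size of an atom outside $E$ on which $z$ acts non-trivially, and let $V$ be the set of all such atoms of size $s.$ Then $s$ is even and $V\subseteq F\setminus E.$ Take $h_1,\dots,h_k$ and $V^*$ from Proposition~\ref{prop:marks}(iii). Put
$$E^*=E^{h_1}\cup\dots\cup E^{h_k},\qquad z_i=h_i^{-1}zh_i,\qquad y=z_1\cdots z_k,$$
and choose an atom $\eps\in V^*\setminus E^*.$ The element $y$ fixes every atom outside $E^*.$ On such an atom of size $s$ it is an odd permutation if and only if the atom lies in $V^*.$ If $s=2$ it follows that $y\neq1$ and that $y$ is supported on the atoms in $E^*\cup V^*,$ as required.

So let $s\geq4.$ Some $z_i$ acts on $\eps$ as a transposition. By Proposition~\ref{prop:marks}(i) the stabilizer $G_\eps$ therefore induces $\Sy(\eps).$ Choose $\binom s2$ conjugates of this $z_i$ under $G_\eps$ which induce all transpositions of $\eps.$ Let $D$ be the group generated by these conjugates and $z_1,\dots,z_k.$ Enlarge $E^*$ by the corresponding translates of $E^{h_i}.$ It still has bounded size and does not contain $\eps.$ Now $D$ fixes every atom $\gd\notin E^*.$ The group $D^\gd$ induced on $\gd$ is generated by transpositions, and it is trivial unless $|\gd|$ is even and at most $s.$ Moreover $D^\eps=\Sy(\eps).$

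For $\gd\notin E^*\cup V^*$ let $N_\gd$ be the kernel of $D$ on $\gd.$ We claim that $N_\gd$ induces at least $\Al(\eps)$ on $\eps.$ If not, it induces the trivial group, or $s=4$ and it induces the Klein four-group. Then the sign character of $D$ on $\eps$ factors through $D^\gd.$ Also $D^\gd$ has a quotient $\Sy(s),$ or $s=4$ and it has a quotient $\Sy(3).$ This forces $|\gd|=s.$ Since $D^\gd$ is generated by transpositions it must be $\Sy(\gd),$ or a point stabilizer $\Sy(3)$ when $s=4.$ In either case the sign on $\gd$ is its only character of order $2.$ So every element of $D$ has the same sign on $\gd$ as on $\eps.$ But $y$ is even on $\gd$ and odd on $\eps.$ This contradiction proves the claim.

The subgroups $N_\gd$ are normal in $D,$ so their intersection contains their iterated commutator. By the claim this commutator induces on $\eps$ a group containing a term of the lower central series of $\Al(\eps).$ As $\Al(\eps)$ is not nilpotent, the intersection is non-trivial. Its elements are supported on the atoms in $E^*\cup V^*,$ and so $\mu(G)$ is bounded. \dne

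\section{Closing Remarks and Open Problems}

We end with some questions which the present method does not settle.

\medskip\noindent
{\sc Alternating Groups:}\, The function $f(d)$ given by our proof is very large, while the examples in Section 3 force only logarithmic growth. For this reason our results say little about groups involving alternating groups whose degree is comparable with $|\gO|.$

\begin{itemize}
\item Does Corollary~\ref{cor:main} hold with $f(d)=O(\log d)$? This would give an absolute constant $C$ such that every permutation group of degree $n$ and minimal degree at least $C\log n$ is a relation group with a regular set.
\item Is it enough to exclude large alternating composition factors, rather than large alternating sections? Sections 4 and 6 do not use bases. What is missing is a version of Proposition~\ref{prop:marks} for factors such as ${\rm PGL}(k,q)$ with $k$ large.
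\end{itemize}

\noindent
{\sc Solvable Groups:}\, By the lists in~\cite{Ser97} the group ${\rm AGL}(1,7),$ of minimal degree $6,$ has no regular set, and ${\rm AGL}(1,9),$ of minimal degree $8,$ is not orbit closed. So the constant in Corollary~\ref{cor:solv} is at least $8.$

\begin{itemize}
\item What is its best value, and what is the best value for $2$-groups?
\item A solvable group which is not a relation group has a non-trivial normal subgroup generated by elements of bounded support. Can the orbit closure of the group be described in terms of such normal subgroups?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bab} L. Babai, Asymmetric coloring of locally finite graphs and profinite permutation groups: Tucker's Conjecture confirmed, {\it J. Algebra} 607 (2022), 64--106.

\bibitem{BC} L. Babai and P. J. Cameron, Most primitive groups are full automorphism groups of edge-transitive hypergraphs, {\it J. Algebra} 421 (2015), 512--523.

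\bibitem{BCP} L. Babai, P. J. Cameron and P. P. P\'alfy, On the orders of primitive groups with restricted nonabelian composition factors, {\it J. Algebra} 79 (1982), 161--168.

\bibitem{BS} T. C. Burness and A. Shalev, Permutation groups with restricted stabilizers, {\it J. Algebra} 607 (2022), 160--185.

\bibitem{CNS} P. J. Cameron, P. M. Neumann and J. Saxl, On groups with no regular orbits on the set of subsets, {\it Arch. Math.} 43 (1984), 295--296.

\bibitem{CK} P. Clote and E. Kranakis, Boolean functions, invariance groups, and parallel complexity, {\it SIAM J. Comput.} 20 (1991), 553--590.

\bibitem{DVS} F. Dalla Volta and J. Siemons, Orbit equivalence and permutation groups defined by unordered relations, {\it J. Algebraic Combin.} 35 (2012), 547--564; arXiv:1010.3536.

\bibitem{DM} J. D. Dixon and B. Mortimer, {\it Permutation Groups,} Springer, 1996.

\bibitem{Gl83} D. Gluck, Trivial set-stabilizers in finite permutation groups, {\it Canad. J. Math.} 35 (1983), 59--67.

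\bibitem{Gl25} D. Gluck, Set-stabilizers in solvable permutation groups, arXiv:2412.17976.

\bibitem{GSS} D. Gluck, \'A. Seress and A. Shalev, Bases for primitive permutation groups and a conjecture of Babai, {\it J. Algebra} 199 (1998), 367--378.

\bibitem{GK14} M. Grech and A. Kisielewicz, Symmetry groups of Boolean functions, {\it European J. Combin.} 40 (2014), 1--10.

\bibitem{GK19} M. Grech and A. Kisielewicz, Symmetry groups of Boolean functions: simple groups, arXiv:1910.11806.

\bibitem{IKPW} W. Imrich, R. Kalinowski, M. Pil\'sniak and M. Wo\'zniak, On asymmetric colourings of claw-free graphs, {\it Electron. J. Combin.} 28(3) (2021), P3.25.

\bibitem{Kis} A. Kisielewicz, Symmetry groups of Boolean functions and constructions of permutation groups, {\it J. Algebra} 199 (1998), 379--403.

\bibitem{LS} M. W. Liebeck and A. Shalev, Simple groups, permutation groups, and probability, {\it J. Amer. Math. Soc.} 12 (1999), 497--520.

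\bibitem{Neu} H. Neumann, {\it Varieties of Groups,} Springer, 1967.

\bibitem{RS} A. Russell and R. Sundaram, A note on the asymptotics and computational complexity of graph distinguishability, {\it Electron. J. Combin.} 5 (1998), R23.

\bibitem{Sab} L. Sabatini, On stabilizers in finite permutation groups, arXiv:2411.18534.

\bibitem{Ser96} \'A. Seress, The minimal base size of primitive solvable permutation groups, {\it J. London Math. Soc.} 53 (1996), 243--255.

\bibitem{Ser97} \'A. Seress, Primitive groups with no regular orbits on the set of subsets, {\it Bull. London Math. Soc.} 29 (1997), 697--704.

\bibitem{SY} \'A. Seress and K. Yang, On orbit-equivalent, two-step imprimitive permutation groups, {\it Contemp. Math.} 470 (2008), 271--285.

\end{thebibliography}

\end{document}
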